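\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\GFt}{\ensuremath{\mathrm{GF}^2}}
\newcommand{\child}{{\downarrow}}
\newcommand{\desc}{{\downarrow_{+}}}
\newcommand{\nxt}{{\rightarrow}}
\newcommand{\foll}{{\rightarrow^{+}}}
\newcommand{\FOall}{\ensuremath{\FOt[\child,\desc,\nxt,\foll]}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\summ}{\mathrm{sum}}
\newcommand{\join}{\mathit{join}}
\newcommand{\cell}{\mathit{cell}}
\newcommand{\vis}{\mathit{vis}}
\newcommand{\dep}{\mathit{dep}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A Short Proof that Two-Variable Logic over Finite Trees is ExpSpace-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Two-Variable Logic over Finite Trees}
\institute{}
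\maketitle

\begin{abstract}
We give a short, self-contained proof that satisfiability of two-variable first-order logic over finite unranked ordered trees, with the predicates $\child$ (child), $\nxt$ (next sibling) and their transitive closures $\desc$, $\foll$, is \ExpSpace-complete. For the upper bound we attach to each forest a summary of exponential size which can be computed bottom-up. Together with the known bound on the height of models, this yields a decision procedure of a few lines. It needs no bound on the degree of nodes, no consistency conditions between neighbouring nodes, and no translation to XPath. For the lower bound we encode an alternating machine by one node per step, using four axioms.
\end{abstract}

\section{Introduction}

First-order logic is undecidable, but its restriction to two variables, \FOt{}, is decidable \cite{Mor75}, and its satisfiability problem is \textsc{NExpTime}-complete \cite{GKV97}. Since \FOt{} cannot define words or trees, these classes of structures require separate treatment. Over words the complexity stays the same \cite{EVW02}. Over trees, an exponential translation to XPath \cite{MdR05}, whose satisfiability is decidable in exponential time \cite{Marx04}, gives a doubly exponential algorithm.

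The exact complexity over finite trees, \ExpSpace, was found by Charatonik, Kiero\'nski and Mazowiecki \cite{CKM13} and, independently, by Benaim, Benedikt, Lenhardt and Worrell \cite{BBLW13}; the joint journal version is \cite{BBCKLMW16}. Both original proofs first show that a satisfiable sentence has a model of exponential height. Most of the work comes afterwards. In \cite{CKM13} a second, more delicate surgery bounds the degree of nodes. An alternating procedure then guesses ten sets of $1$-types for each node and verifies nine conditions relating the guesses. The extensions in \cite{BCK17} are also based on bounding both height and degree. In \cite{BBLW13} the sentence is translated to XPath, and a separate theorem, a variant of a result from \cite{BFG08}, places XPath over trees of bounded height in \textsc{PSpace}. The lower bound in \cite{CKM13,BBCKLMW16} relies on Kiero\'nski's encoding of alternating machines \cite{Kie02}, which spreads every configuration over exponentially many nodes. A minor gap in that encoding was recently repaired in \cite{BKS26}.

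In this paper we replace everything that follows the height bound by one observation. Record for each node of a forest its $1$-type, the set of conjuncts for which it already has a witness, and whether it is the first root, another root, or not a root. There are only exponentially many such records, and the set of records of a forest can be computed from the sets of records of its parts. So we may generate a tree nondeterministically, keeping one such set per level and forgetting the nodes. The number of children of a node is irrelevant. We also give a direct proof of the lower bound, in which the model is just the computation tree of the machine, and a counter of visits to the scanned cell replaces the tape.

The height bound (Lemma~\ref{l:short}) and the idea of its proof are due to \cite{CKM13,BBLW13}. We prove it in full, in a variant that works with the ordinary Scott normal form. Bottom-up evaluation is the classical method of tree automata \cite{TW68}; what matters here is the size of the states. Exploring a shallow tree with a stack is familiar from modal logic \cite{Lad77}, and children are generated one at a time also in \cite{BC17}. Our visit counters resemble the time stamps used in memory checking \cite{BEGKN94}. The only external results we use are two textbook facts: nondeterministic exponential space \cite{Sav70} and alternating exponential time \cite{CKS81} both equal \ExpSpace.

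\section{Preliminaries}

{\bf Trees and logics.}
Our trees are finite, non-empty, unranked and ordered. We read $u\child v$ as ``$v$ is a child of $u$'' and $u\nxt v$ as ``$v$ is the next sibling of $u$''; $\desc$ and $\foll$ are the transitive closures of these relations. Ancestors and descendants are always proper. A node may satisfy any number of unary predicates. A \emph{forest} is a finite, possibly empty, sequence of trees, whose roots are regarded as siblings in the given order. Its \emph{height} is the largest number of nodes on a $\child$-path.

\FOall{} consists of the first-order formulas in the variables $x,y$ built from unary predicates, equality and the four binary predicates above. In its sublogic $\GFt[\desc]$ the only binary predicate besides equality is $\desc$, and every quantifier is relativised by an atom (possibly $x{=}x$) containing all free variables of its scope.

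\medskip\noindent
{\bf Normal form.}
A sentence is in \emph{normal form} if, for some quantifier-free $\psi_0,\dots,\psi_m$, it is
\[
\forall x\,\neg\exists y\,\psi_0(x,y)\;\wedge\;\bigwedge_{i=1}^m\forall x\,\exists y\,\psi_i(x,y).
\]

\begin{lemma}[Scott \cite{Sco62}, see also \cite{GKV97}]\label{l:nf}
Every \FOall{} sentence can be converted in polynomial time into a normal form sentence that is equisatisfiable with it over finite trees.
\end{lemma}

\begin{proof}
Write $\forall$ as $\neg\exists\neg$. While a quantifier remains, pick a subformula $\exists y\,\psi$ with $\psi$ quantifier-free (the case of $\exists x$ is symmetric). Replace it by $p(x)$ for a fresh $p$, and set aside the sentences $\forall xy\,(\psi\Rightarrow p(x))$ and $\forall x\exists y\,(p(x)\Rightarrow\psi)$. Together they say that $p(x)$ is equivalent to $\exists y\,\psi$. We end with a quantifier-free $\gamma$. Take the conjunction of $\forall xy\,\gamma$ with the sentences set aside, and merge its $\forall\forall$ conjuncts into one. \qed
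\end{proof}

\noindent
{\bf Types and witnesses.}
Fix a normal form sentence $\phi$. A \emph{$1$-type} is a set of unary predicates of $\phi$, and $N\le 2^{|\phi|}$ is the number of $1$-types. We write $\tp(z)$ for the $1$-type of a node $z$. The \emph{position} of a pair of nodes is the set of binary atoms, including equality, that it satisfies. Whether $\psi_i[z,w]$ holds depends only on $\tp(z)$, $\tp(w)$ and the position of $(z,w)$.

For a node $z$ and a set of nodes $X$ of a given tree or forest let
\[
W(z,X)=\{\,i\in\{0,\dots,m\} : \psi_i[z,w]\text{ holds for some }w\in X\,\}.
\]
We call this set the \emph{contribution} of $X$ to $z$. The contribution of a union is the union of the contributions. For a tree $\T$ with universe $T$ we have
\begin{equation}\label{e:model}
\T\models\phi\quad\text{iff}\quad W(z,T)=\{1,\dots,m\}\ \text{ for all }z\in T.
\end{equation}

\section{Finite ordered trees}

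\begin{theorem}\label{t:main}
Satisfiability of \FOall{} sentences over finite trees is \ExpSpace-complete.
\end{theorem}

We begin with the upper bound, for which Lemma~\ref{l:nf} lets us assume that the input $\phi$ is in normal form. We bound the height of a smallest model, introduce summaries, and state the procedure. The lower bound closes the section.

\medskip\noindent
{\bf Short paths.} Let $H=(3N+1)\cdot N\cdot 2^{m+1}$.

\begin{lemma}\label{l:short}
If $\phi$ has a tree model, then it has one of height at most $H$.
\end{lemma}

\begin{proof}
Let $\T$ be a model with the fewest nodes. For a node $v$ let $D(v)$ be the set of its descendants, and $O(v)$ the set of nodes outside $\{v\}\cup D(v)$. Let $A(v)$, $B(v)$ and $F(v)$ be the sets of $1$-types of, respectively, the ancestors of $v$, its descendants, and the nodes of $O(v)$ that are not its ancestors. The \emph{profile} of $v$ is the tuple
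\[
\big(\tp(v),\ W(v,D(v)),\ A(v),\ B(v),\ F(v)\big).
\]
As we go down a path, $A$ and $F$ can only grow and $B$ can only shrink. Hence the triple $(A,B,F)$ changes at most $3N$ times, and the path carries at most $H$ different profiles. It suffices to show that no profile occurs twice on a path.

Suppose that $u\desc v$ and that $u,v$ have the same profile. Form $\T'$ by replacing the forest below $u$ with the forest below $v$. Its universe $O(u)\cup\{u\}\cup D(v)$ omits $v$, so $\T'$ is smaller than $\T$. The part $O(u)\cup\{u\}$ is the same in both trees. The part $\{u\}\cup D(v)$ of $\T'$ is a copy of the part $\{v\}\cup D(v)$ of $\T$, because $\tp(u)=\tp(v)$. Moreover, for every node $t$ of any tree:
\begin{itemize}
\item[$(*)$] the only binary atom that can link $w\in O(t)$ with $w'\in D(t)$ is $w\desc w'$, and it holds exactly when $w$ is an ancestor of $t$.
\end{itemize}
We check that each node $z$ of $\T'$ receives the same total contribution as in $\T$.
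\begin{itemize}
\item Let $z\in O(u)$. The contribution of $O(u)\cup\{u\}$ is unchanged. The other nodes form $D(u)$ in $\T$ and $D(v)$ in $\T'$. By $(*)$ they all have one and the same position relative to $z$, and both sets realise the same $1$-types, as $B(u)=B(v)$.
\item Let $z\in D(v)$. The set $\{u\}\cup D(v)$ contributes in $\T'$ what $\{v\}\cup D(v)$ contributes in $\T$. The other nodes form $O(v)$ in $\T$ and $O(u)$ in $\T'$. By $(*)$ their contributions agree, as $A(u)=A(v)$ and $F(u)=F(v)$.
\item Let $z=u$. The contribution of $O(u)\cup\{u\}$ is unchanged. The descendants now contribute the set $W(v,D(v))$ of $\T$, which equals $W(u,D(u))$.
\end{itemize}
By (\ref{e:model}), $\T'\models\phi$, contradicting the choice of $\T$. \qed
\end{proof}

\noindent
{\bf Summaries.}
The \emph{kind} of a node in a forest is \emph{first} if it is the leftmost root, \emph{later} if it is another root, and \emph{deep} otherwise. The \emph{summary} of a forest $f$ is
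\[
\summ(f)=\{\,(\mathrm{kind}(z),\ \tp(z),\ W(z,f)) : z\in f\,\}.
\]
However large $f$ is, its summary has at most $3\cdot N\cdot 2^{m+1}$ elements. By (\ref{e:model}), the summary of a tree tells whether the tree is a model of $\phi$.

For a $1$-type $\alpha$ and forests $f,g$, let $\alpha(f)$ be the tree obtained by placing a root of $1$-type $\alpha$ above $f$. Let $\alpha(f)g$ be the forest consisting of this tree followed by the trees of $g$.

\begin{lemma}\label{l:join}
There is a function $\join$, computable in time exponential in $|\phi|$, such that $\summ(\alpha(f)g)=\join(\alpha,\summ(f),\summ(g))$ for all $\alpha$, $f$, $g$.
\end{lemma}

\begin{proof}
The forest $\alpha(f)g$ has three parts: the new root $r$, $f$ and $g$. Positions within a part are as in that part taken alone. The atoms that hold between different parts are exactly the following:
\begin{itemize}
\item $r\desc z$ for all $z\in f$, and $r\child z$ for those $z\in f$ that are not deep in $f$;
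\item $r\foll z$ for those $z\in g$ that are not deep in $g$, and $r\nxt z$ for the first root of $g$.
\end{itemize}
Represent every node by its triple in the summary of its own part, and remember the part. (The triple of $r$ is determined by $\alpha$.) By the list above, two triples from different parts determine which $\psi_i$ hold for any pair of nodes they represent. So we can update the triples without knowing the nodes. To the last component of each triple add every $i$ such that $\psi_i$ holds from this triple to some triple of another part. Then make all triples from $f$ deep, and change first to later in the triples from $g$. The resulting triples form $\summ(\alpha(f)g)$. The time needed is polynomial in $|\phi|$ and the number of triples. \qed
\end{proof}

\noindent
{\bf Procedure and complexity.}
The following nondeterministic procedure tests whether $\phi$ is satisfiable.

\begin{tabbing}
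\quad\=\quad\=\kill
{\bf Function} $\mathit{forest}(d)$\\
\> $s:=\emptyset$\\
\> {\bf while} $d>0$ and we {\bf guess} to continue {\bf do}\\
\>\> {\bf guess} a $1$-type $\alpha$; \ $s:=\join(\alpha,\mathit{forest}(d-1),s)$\\
\> {\bf return} $s$\\[1.5ex]
{\bf Procedure} {\tt sat-test}$(\phi)$\\
\> {\bf guess} a $1$-type $\alpha$; \ $s:=\join(\alpha,\mathit{forest}(H-1),\emptyset)$\\
\> {\bf accept} iff every triple in $s$ has last component $\{1,\dots,m\}$
\end{tabbing}

For $d>0$, the forests of height at most $d$ are those obtained from the empty forest by repeatedly prefixing a tree $\alpha(f)$, with $f$ of height at most $d-1$. By Lemma~\ref{l:join} and induction on $d$, the possible results of $\mathit{forest}(d)$ are thus exactly the summaries of forests of height at most $d$. So {\tt sat-test} has an accepting run iff $\phi$ has a model of height at most $H$, which by Lemma~\ref{l:short} means that $\phi$ is satisfiable.

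At most $H$ calls of $\mathit{forest}$ are active at any moment. Each stores $d$, a $1$-type and a constant number of summaries; the iterations of the loop are not counted. Hence the procedure runs in exponential space, and Savitch's theorem \cite{Sav70} gives the upper bound of Theorem~\ref{t:main}.

\medskip\noindent
{\bf Lower bound.}
Let $L\in\ExpSpace$. By \cite{CKS81}, $L$ is accepted by a one-tape alternating machine $M$ whose computations on an input $\sigma$ all take fewer than $2^n$ steps, where $n>|\sigma|$ is polynomial in $|\sigma|$. The cells are numbered $0,1,\dots$, and $M$ starts at cell $0$ in state $q_0$. By splitting each step into choosing a transition and executing it, we may assume that only the next state is subject to choice. Thus $\delta(q,a)=(b,e,S)$ means that in state $q$, reading $a$, the machine writes $b$, moves by $e\in\{-1,0,1\}$ and enters a state from $S$. A configuration with an existential (universal) state is accepting if some (every) successor is accepting. This also covers halting, where $S=\emptyset$.

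A node will stand for one step of $M$. It satisfies exactly one of the predicates $P_{q,a}$, which gives its state and the symbol it reads, and so also the symbol it writes. Let $\mathit{state}_q(x)$, $\mathit{read}_a(x)$ and $\mathit{write}_b(x)$ be the corresponding disjunctions of these predicates. Another $2n$ unary predicates hold the bits of two numbers below $2^n$: the scanned cell $\cell(x)$, and the number $\vis(x)$ of earlier visits to that cell. Equality, order and successor (without wrap-around) on such numbers are expressed bitwise by quantifier-free formulas of size $O(n^2)$. There is also a quantifier-free formula $\mathit{init}(x)$ of polynomial size saying that $x$ reads the initial content of $\cell(x)$, that is, the appropriate letter of $\sigma$ or a blank.

The sentence $\phi_\sigma$ says that each node satisfies exactly one $P_{q,a}$, and that the following four axioms hold. Axiom (A2) is stated for each $\delta(q,a)=(b,e,S)$, with $\bigodot$ standing for $\bigvee$ if $q$ is existential and for $\bigwedge$ if $q$ is universal.
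\begin{align}
&\exists x\,\big(\neg\exists y\,(y\desc x)\wedge \mathit{state}_{q_0}(x)\wedge\cell(x)=0\big)\tag{A1}\\
&\forall x\,\Big(P_{q,a}(x)\Rightarrow\bigodot_{q'\in S}\exists y\,\big(x\child y\wedge\mathit{state}_{q'}(y)\wedge\cell(y)=\cell(x)+e\big)\Big)\tag{A2}\\
&\forall xy\,\big(y\desc x\Rightarrow(\cell(y)=\cell(x)\Rightarrow\vis(y)<\vis(x))\big)\tag{A3}\\
&\forall x\,\Big(\big(\vis(x)=0\wedge\mathit{init}(x)\big)\vee\exists y\,\big(y\desc x\wedge\cell(y)=\cell(x)\notag\\
&\qquad\qquad\wedge\ \vis(x)=\vis(y)+1\wedge\textstyle\bigvee_b(\mathit{write}_b(y)\wedge\mathit{read}_b(x))\big)\Big)\tag{A4}
\end{align}

\begin{lemma}\label{l:lower}
$M$ accepts $\sigma$ if and only if $\phi_\sigma$ has a finite tree model.
\end{lemma}

\begin{proof}
If $M$ accepts $\sigma$, take an accepting computation tree, order siblings arbitrarily, and label the nodes as intended. All numbers are below $2^n$, and the axioms hold.

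Conversely, let $\T\models\phi_\sigma$. Assign to each node $v$ a configuration $C(v)$. Its state and head position are those recorded at $v$. Its tape results from the initial tape by letting the ancestors of $v$, from the root downwards, write their symbols into their cells.

We claim that the symbol read by $v$ is the one scanned in $C(v)$. Consider the ancestors of $v$ whose cell is $\cell(v)$. By (A3) their $\vis$ numbers increase strictly downwards and are smaller than $\vis(v)$. If $v$ satisfies the first disjunct of (A4), there are no such ancestors. The cell then has its initial content, which is what $v$ reads. If $v$ satisfies the second disjunct, the witness $y$ has number $\vis(v)-1$, so it is the lowest of these ancestors. Thus $y$ wrote into the cell last, and $v$ reads what $y$ wrote. This proves the claim.

By the claim and (A2), some successor of $C(v)$, or every successor if the state is universal, equals $C(v')$ for a child $v'$ of $v$. As $\T$ is finite, induction from the leaves shows that every $C(v)$ is accepting. By (A1) the root is assigned the initial configuration. \qed
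\end{proof}

Since $\phi_\sigma$ is computable in polynomial time, Theorem~\ref{t:main} follows. The same reduction recovers the stronger form of the theorem given in \cite{CKM13}.

\begin{corollary}
Every logic that contains $\GFt[\desc]$ and is contained in \FOall{} has an \ExpSpace-complete satisfiability problem over finite trees.
\end{corollary}

\begin{proof}
Only the lower bound needs an argument. Give each node a third $n$-bit number $\dep(x)$, and add the axiom $\forall xy\,(x\desc y\Rightarrow\dep(x)<\dep(y))$. In (A2) replace $x\child y$ by $x\desc y\wedge\dep(y)=\dep(x)+1$. Under the new axiom this formula implies $x\child y$, and it is equivalent to $x\child y$ when $\dep$ is the true depth. So Lemma~\ref{l:lower} remains valid. After relativising the outer quantifiers by $x{=}x$ where needed, the sentence is in $\GFt[\desc]$. \qed
\end{proof}

\section{Future work}

The \ExpSpace{} bound is known to survive the addition of either counting quantifiers or uninterpreted binary predicates \cite{BCK17}. It would be interesting to know whether summaries can shorten those proofs too. The second extension seems to need a new idea, since there the truth of $\psi_i[z,w]$ is no longer determined by two $1$-types and a position in the tree.

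\end{document}
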